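\documentclass[11pt]{amsart}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\dbar{\bar{\partial}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\cb[1]{\langle #1\rangle}
\newcommand\w[1]{\mathbf{#1}}
\begin{document}
\title[Degree doubling by cabling]
{A short proof of the degree doubling formula for braid monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Every compact symplectic 4-manifold $(X,\omega)$ is a branched covering of
$\CP^2$ \cite{A1}. The covering $f_k$ is defined by three approximately
holomorphic sections of $L^{\otimes k}$, where $L$ is the line bundle
associated with $\omega$ and $k$ is large. Following Moishezon's work on
algebraic surfaces \cite{Mo}, Auroux and Katzarkov \cite{AK1} encoded $f_k$
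by a factorization in a braid group, which for large $k$ is a symplectic
invariant. In \cite{AK2} they expressed the invariant of degree $2k$
explicitly in terms of that of degree $k$. They deduced a formula for
Donaldson's Lefschetz pencils \cite{Do}, which makes explicit a universality
result of Smith \cite{Sm}.

Our purpose is to reach their formula by a shorter route. We know of no proof
other than the original one, and we assume none of its intermediate results.
We recall the invariants in \S 1.1, and in \S 1.2 we state the theorem and
compare the two arguments.

\subsection{Braid monodromy and colours}

Let $\pi(x:y:z)=(x:y)$ be the projection from the \emph{pole} $(0:0:1)$.
Consider a covering of degree $n$ whose branch curve $D$ has degree $d$ and
avoids the pole. Suppose that, apart from ordinary cusps and simple
tangencies, $D$ is immersed and positively transverse to the fibres of $\pi$.
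After a small perturbation $D$ is self-transverse. Its monodromy over
$\C\subset\CP^1$ is then a factorization of the full twist
$\Delta_d^2\in B_d$ into powers of half-twists, with exponent $1$ for a
tangency, $\pm2$ for a node and $3$ for a cusp.

The covering also assigns a transposition $\theta(\gamma_i)\in S_n$ to the
standard loop $\gamma_i$ around the $i$-th point of $D$ in the reference fibre.
We call it the \emph{colour} of that point. When they are read along the arc
of a factor, the two colours are equal for a tangency, disjoint for a node,
and non-commuting for a cusp.

Two coloured factorizations are \emph{$m$-equivalent} if they are related by
Hurwitz moves, global conjugations, and creations or cancellations of pairs
$Z^2\cdot Z^{-2}$, where $Z$ is a half-twist joining disjoint colours. The
$m$-equivalence class, or \emph{monodromy data}, is constant in a family of
coverings as above \cite{AK1}. Indeed, the only event in a generic family is
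the birth or death of a pair of nodes, between branches which come from
different points of $X$.

\subsection{The doubling formula and the plan of the proof}

\begin{theo}[Auroux--Katzarkov]\label{th:main}
Let $f_k$ have degree $n$, branch curve of degree $d$, factorization $F_k$ and
colouring $\theta$. For large $k$, the monodromy data of $f_{2k}$ are given by
\begin{equation}\label{eq:main}
\Delta^2_{2d+6n}=\w T\cdot\iota(F_k)\cdot\w I^\alpha\cdot\w I^\beta\cdot
\w V^{\alpha\beta}\cdot\w V^{\alpha\gamma}\cdot\w V^{\beta\gamma}\cdot
\w I^\gamma .
\end{equation}
Here $\iota$ embeds $B_d$ on the first $d$ strands, and the other words depend
only on $d$, $n$ and $\theta$.
\end{theo}

The words and the colouring are written out in Theorem \ref{th:full}. As in
\cite{AK2}, we obtain $f_{2k}$ by perturbing the composition of $f_k$ with a
quadratic map, and we are led to $d$ conics tangent to three lines. The
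argument differs in three places.

First, we need no new transversality theory. In \cite[\S 2]{AK2} a special
class of coverings is constructed, by stratifying jet bundles, so that the
composed map is under control. We instead squeeze the branch curve of an
arbitrary $f_k$ towards a line. This confines all degeneracies to small
clusters, and on these clusters genericity follows from the fact that a
proper analytic subset of a disc does not disconnect it (\S 2).

Second, there is only one global braid computation, and it involves five
strands: those of a circle and three tangent lines (\S 3.2). Everything else
is obtained by replacing strands with cables. This takes the place of the
folding formula, the computation of the Veronese branch curve, and the
assembling rule of \cite{AK2}. Both local models come from one curve, the
deltoid, whose symmetry determines its monodromy (\S 3.3).

Third, we never follow the strands inside the three cables which replace the
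lines. A uniqueness statement shows that the colours determine all that
matters (\S 3.5). It develops the observation of \cite[\S 3.6]{AK2} that nodes
inside a cable can be rearranged freely; see also \cite{AKS}.

Several tools are borrowed. The two corrections in \S 2.3 are those of
\cite[\S 4]{A1}, and squeezing is used in \cite{AK1} to make curves
symplectic. The rules of \S 3.1 are standard in the work of Moishezon and
Teicher, and cabled braids play a similar role in \cite{CLW}. The monodromies
of a conic with tangent lines and of the deltoid are known \cite{AGT,CW}. We
recompute them in the form that we need.

\section{Perturbations of composed coverings}

\subsection{Quasiholomorphic coverings}

Fix a compatible almost-complex structure $J$, and multiply the associated
metric by $k$. Uniform bounds and the symbols $O(\cdot)$ refer to this metric
and are independent of $k$. Sections $s=(s^0,s^1,s^2)$ of
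$\C^3\otimes L^{\otimes k}$ are \emph{asymptotically holomorphic} if $s=O(1)$
and $\dbar s=O(k^{-1/2})$, together with all derivatives. A section is
\emph{uniformly transverse to $0$} if, for some $\eta>0$, its derivative has a
right inverse of norm at most $\eta^{-1}$ wherever its norm is at most $\eta$.

Let $f$ be the map defined by $s$. Put $\phi=\pi\circ f$,
$\Jac f=\det\partial f$, $R=\{\Jac f=0\}$ and $D=f(R)$. The sequence is
\emph{quasiholomorphic} \cite{AK1} if the following hold.
\begin{itemize}
\item[(Q1)] The norms $|s|$ and $|\nabla f|$ are uniformly bounded below, and
$(s^0,s^1)$, $\Jac f$, $\partial(f_{|R})$, $\partial(\phi_{|R})$ are uniformly
transverse to $0$. The zeros of $\partial(\phi_{|R})$ are the cusps and
tangencies.
\item[(Q2)] There are a uniform $\delta>0$, a finite set $\mathcal F$
containing the cusps, and an almost-complex structure
$\tilde J=J+O(k^{-1/2})$ equal to $J$ at distance more than $2\delta$ from
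$\mathcal F$. Within distance $\delta$ of $\mathcal F$, $\tilde J$ is
integrable and $f$ is holomorphic. For $\tilde J$, the form $\dbar f$ vanishes
on $\ker\partial f$ along $R$, and vanishes entirely at the tangencies.
\item[(Q3)] The curve $D$ is self-transverse, and its special points lie in
distinct fibres of $\pi$.
\end{itemize}

The only result of Donaldson theory that we use for Theorem \ref{th:main} is
the one which defines the invariants.

\begin{theo}[\cite{A1,AK1}]\label{th:AK}
$(a)$ Given asymptotically holomorphic sections of $\C^3\otimes L^{\otimes k}$
and $\epsilon>0$, there are for large $k$ quasiholomorphic sections within
$\epsilon$ of them in $C^3$ norm.

$(b)$ Any two quasiholomorphic sequences have the same monodromy data for
large $k$.
\end{theo}

See also \cite[Theorem 3.1]{A2} and, for the size of the perturbation in
$(a)$, \cite[Theorem 1.1]{A3}.

\subsection{The composed covering}

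Use affine coordinates $(t,w)$ in which $\pi=t$. The map
$(x:y:z)\mapsto(x^2:y^2:z^2)$ is ramified along the sides of a triangle. It
sends the line $x+y+z=0$ isomorphically onto a conic tangent to its three
branch lines. After real linear changes of the source and the target, we get
a quadratic map $Q$ which sends $\ell=\{z=0\}$ onto the circle $t^2+w^2=1$.
We arrange that the branch lines $\alpha,\beta,\gamma$ touch the upper half of
the circle at $t=-\frac12,-\frac14,\frac12$.

Identify $\ell$ with $\CP^1$ by $\pi$, and put $q=\pi\circ Q_{|\ell}$. Let
$A\subset\ell$ consist of the two critical points of $q$ and the three points
on the ramification lines. Finally put $\psi_\tau(x:y:z)=(x:y:\tau z)$.

We call a point where one of the three lines meets the rest of a branch curve
tangentially a \emph{tacnode}, and a point where two of the lines meet a
\emph{vertex}.

\begin{prop}\label{pr:analysis}
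For large $k$ there are a covering $f$ with the same monodromy data as $f_k$
and a number $\tau>0$ such that $h=Q\circ\psi_\tau\circ f$ has the following
properties.

$(a)$ The branch curve $D$ of $f$ is holomorphic near its cusps and tangencies
and near the fibres over $A$, which contain none of its special points. The
branch curve $C=Q\psi_\tau(D)\cup\alpha\cup\beta\cup\gamma$ of $h$ has $3d$
tacnodes, and otherwise only nodes, ordinary cusps and simple tangencies.
Decreasing $\tau$ towards $0$ changes its coloured factorization only by an
$m$-equivalence.

$(b)$ There is a smooth deformation $h_\lambda$ of $h=h_0$ such that, for small
$\lambda>0$, $h_\lambda$ is a covering with the monodromy data of $f_{2k}$. It
is holomorphic near every point where $h$ is neither a local diffeomorphism
nor a fold with branch curve transverse to the fibres. The derivative
$\partial_\lambda h_\lambda|_{\lambda=0}$ has generic values at the points
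above the tacnodes and vertices, and generic $1$-jets at those where $h$ is not
a fold.
\end{prop}

\subsection{Proof of Proposition \ref{pr:analysis}}\

\smallskip\noindent\emph{Step 1: the clusters.} Start with $f=f_k$. Let $E$
consist of the zeros of $(s^0,s^1)$, the critical points of $\phi_{|R}$, and
the points of $R\cap\phi^{-1}(A)$. By (Q1) and (Q2), there is a uniform
$\rho>0$ such that a ball of radius $\rho$ contains at most one point of each
of the first two kinds, and $\phi_{|R}$ takes no value more than twice in it.
Such a ball therefore contains at most $12$ points of $E$.

Put $r=\rho/200$ and let $N_j$ be the $jr$-neighbourhood of $E$. Then every
component of $N_6$ lies in a ball of radius $\rho$.

\smallskip\noindent\emph{Step 2: nothing degenerates outside $N_1$.} For a map
$h$ defined by sections $\sigma$, put
$$\xi=\frac{\sigma^0\partial\sigma^1-\sigma^1\partial\sigma^0}{|\sigma|^2},
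\qquad \Theta(h)=|\Jac h|+|\partial\Jac h\wedge\xi| .$$
A holomorphic map has $\Theta>0$ exactly where it is a local diffeomorphism, or
a fold whose branch curve avoids the pole and is transverse to the fibres.
Thus $\Theta(Q\psi_\tau)>0$ away from the three corners of its ramification
triangle. By (Q1), $\Theta(f)$ is uniformly bounded below outside $N_1$.

On $R\setminus N_{1/2}$, both $|\partial(\phi_{|R})|$ and the distance from
$\phi$ to $A$ are uniformly bounded below, since otherwise there would be a
point of $E$ nearby. Moreover $f$ stays uniformly away from the pole on $R$ and
outside $N_1$. As $\tau\to0$, the map $\psi_\tau$ converges to $\pi$ away from
the pole, and the three corners converge to the pole. So there is a uniform
$\tau_0$ such that, for $0<|\tau|\le\tau_0$:
\begin{itemize}
\item on $R\setminus N_{1/2}$, the map $\psi_\tau f$ stays away from the
ramification lines of $Q$, and $\pi\circ h_{|R}$, which is $C^1$-close to
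$q\circ\phi_{|R}$, has derivative bounded below;
\item outside $N_1$, the map $f$ stays away from the corners.
\end{itemize}
Take $\tau=\tau_0/2$. The chain rule gives a uniform bound $\Theta(h)\ge c>0$
outside $N_1$. Near $R$ it follows from the first item. Away from $R$, where
$f$ is uniformly a local diffeomorphism, it follows from the second.

The map $h$ is defined by the asymptotically holomorphic sections
$\sigma=Q(\psi_\tau s)$ of $\C^3\otimes L^{\otimes 2k}$. Choose a uniform
$\epsilon$ such that every section within $5\epsilon$ of $\sigma$ has norm
bounded below, and has $\Theta\ge c/2$ outside $N_1$. Theorem
\ref{th:AK}$(a)$ gives quasiholomorphic sections $\sigma'$ within $\epsilon$
of $\sigma$. Their cusps and tangencies lie in $N_1$.

\smallskip\noindent\emph{Step 3: two corrections.} Around each component of
$N_6$ take a Darboux chart in which $J$ is standard up to $O(k^{-1/2})$. Let
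$\tilde J$ be standard on $N_5$ and equal to $J$ outside $N_6$. In each chart
$L$ is holomorphic. Solve $\dbar u=\dbar s$ there with $u=O(k^{-1/2})$, and
subtract from $s$ a cut-off of $u$. This makes $s$ holomorphic on $N_5$. Do the
same for $\sigma'$.

The second correction, which we call \emph{straightening}, applies to any
asymptotically holomorphic map $p$ which is holomorphic on $N_j$ ($j=4$ or $5$)
and has $\Theta$ uniformly bounded below outside $N_1$. Outside $N_1$, the
curve $R_p=\{\Jac p=0\}$ is uniformly smooth and transverse to
$\ker\partial p$. Let $K$ be a field of real planes along it which is
$O(k^{-1/2})$-close to $\ker\partial p$, and equal to it in $N_j$. Use tubular
coordinates $(x,v)$ with $x\in R_p$ and $v\in K_x$, and normal coordinates at
$p(x)$. Replace $p(x,v)$ by
$$p(x,v)-\chi(|v|)\,dp_x(v),$$
where $\chi$ is a cut-off function of small uniform radius.

This change is $O(k^{-1/2})$. It is trivial on $R_p$, on $N_{j-1}$, and over
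the part of $R_p$ where $dp_{|K}=0$ already. Afterwards $dp_{|K}=0$ everywhere.
The component of the new map normal to $p(R_p)$ is a non-zero multiple of
$v^2$, up to $O(k^{-1/2}|v|^2+|v|^3)$ and with the corresponding bound on
derivatives. Hence, outside $N_1$, the new map is a double branched covering
along $R_p$ and a local diffeomorphism elsewhere.

Straighten $s$ and $\sigma'$ with $K=\ker\partial p$. Both are now holomorphic
on $N_4$. They still satisfy (Q1). They satisfy (Q2) with $\delta=3r$ and
$\mathcal F$ the union of $E$ and the cusps, and (Q3) after an arbitrarily
small perturbation. By Theorem \ref{th:AK}$(b)$ they have the monodromy data
of $f_k$ and $f_{2k}$. We keep the notation $f$, $h$, $\sigma$, $\sigma'$ for
the corrected objects.

Rotate $f$ slightly about the pole, so that no special point of $D$ lies over
$A$. Consider the following conditions on $\tau$: the curve $\psi_\tau(D)$ is
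transverse to the ramification lines, and the critical points of
$\pi\circ h_{|R}$ are non-degenerate and are not mapped to these lines by
$\psi_\tau f$. They hold for $\tau$ near $0$. By Step 2 they can fail only
inside $N_1$, where everything is holomorphic. So they fail only for a discrete
set of complex $\tau$ with $0<|\tau|<\tau_0$. Move $\tau$ slightly off this
set, perturb $f$ slightly to put the nodes in general position, and let $\tau$
tend to $0$ along a generic path. This proves $(a)$.

\smallskip\noindent\emph{Step 4: interpolation.} Add to $\sigma'$ a very small
generic section, holomorphic on $N_4$, to obtain the genericity required in
$(b)$. Put $\sigma_\lambda=\sigma+\lambda(\sigma'-\sigma)$ for $\lambda\in\C$,
$|\lambda|<2$. Let $h_\lambda$ be the straightening of the corresponding map
$p$, where now $K$ is spanned by the two smallest singular directions of $dp$.
This straightening does nothing when $dp$ has real rank $2$ along $R_p$. Hence
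$h_0=h$, and $h_1$ has the monodromy data of $f_{2k}$.

Outside $N_1$, every $h_\lambda$ is a covering of the kind considered in
\S 1.1. On $N_3$ it is holomorphic in the point and in $\lambda$. Let $Y$ be
the derivation $\partial\Jac h_\lambda\wedge\partial(\cdot)$, in a local chart.
Then $h_\lambda$ fails to be of the required kind exactly at the points where
$\Jac h_\lambda=0$ and either $h_\lambda$ is the pole or
$Y(\pi h_\lambda)=Y^2(\pi h_\lambda)=0$.

These equations define an analytic subset of $N_3\times\{|\lambda|<2\}$. It is
contained in $N_1\times\{|\lambda|<2\}$, so it is proper over the disc. Its
image in the disc is therefore analytic. The image misses $\lambda=1$, so it is
discrete. We can thus join $1$ to any sufficiently small $\lambda>0$ while
avoiding it, which proves $(b)$.\qed

\section{The doubling formula for braid monodromies}

\subsection{Conventions and three rules}

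Braids are multiplied from left to right, and $x^u=u^{-1}xu$. The points lie on
the real axis, $X_i$ is the $i$-th standard generator, and $Z_{ij}$ is the
half-twist along the arc from $i$ to $j$ which passes above the intermediate
points. Thus $Z_{13}=X_2X_1X_2^{-1}=X_2^{X_1}$.

Bold letters denote words, conjugated factor by factor, and $\sim$ denotes
Hurwitz equivalence. A word $\w w$ is \emph{$u$-invariant} if
$\w w^u\sim\w w$. Every word is invariant under its own product. Consequently a
factorization of a central element may be permuted cyclically.

\smallskip\noindent\emph{Real curves.} Suppose that over a real interval all
the strands are real, except near special values $t_1<t_2<\cdots$. Let $\w w_j$
be the local word at $t_j$, read just to its left. Suppose that both
counterclockwise half-circles around $t_j$ give the same braid $u_j$. (For
adjacent strands with contact of order $e$, $\w w_j=X_i^{2e}$ and $u_j=X_i^e$.)
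From a base point on the left, paths in the upper and in the lower half-plane
give respectively
\begin{equation}\label{eq:real}
\w w_1\cdot\w w_2^{u_1}\cdot\w w_3^{u_2u_1}\cdots
\qquad\text{and}\qquad
\cdots\w w_3^{(u_1u_2)^{-1}}\cdot\w w_2^{u_1^{-1}}\cdot\w w_1 .
\end{equation}

\smallskip\noindent\emph{Parameters.} Suppose that a local curve depends on
parameters in a connected complex manifold. Then its word is the same for all
generic parameters, up to $\sim$ and the induced motion of the reference fibre.
In particular it is invariant under the braid induced by any loop of
parameters.

\smallskip\noindent\emph{Cables.} Suppose that some strands are replaced by thin
bundles of strands. Then each factor is replaced by the local word of the
bundles concerned, placed along the same arc. Parallel transport may also
conjugate this word by braids inside the bundles. These can be ignored when the
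word is invariant under them.

\smallskip
For example, by (\ref{eq:real}), a line crossing a family of parallel lines
gives $\prod_jZ_{1j}^2$. Equivalently, it gives the product of the full twists
along the arcs passing below, taken from right to left. Two families of
parallel lines give $\prod_i\prod_jZ_{ij}^2$. These words are invariant under
all braids inside a family.

\subsection{The conics and their three tangent lines}

We label the points of $C$ in the reference fibre by
$1,\dots,d,1',\dots,d',\alpha,\beta,\gamma$, and call the first $2d$ the
\emph{conic points}. For $u\in B_d$ acting on $1,\dots,d$, let $u'$ be the same
braid on the primed points. Let $\Delta$ and $\Delta'$ be the half-turns of
these two groups. For $\mu\in\{\alpha,\beta,\gamma\}$ put
$$\w S=\prod_{i=1}^dZ_{ii'},\qquad b_\mu=\prod_{i=1}^dZ_{i'\mu}^2,\qquad
b=b_\alpha b_\beta b_\gamma,$$
$$Z_{i'j';(\mu)}=Z_{i'\mu}^{-2}Z_{i'j'}Z_{i'\mu}^2,\qquad
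\w J^\mu=\prod_{i=1}^d\Bigl(Z_{i'\mu}^4\cdot\prod_{j>i}Z_{i'j';(\mu)}^2\Bigr).$$
The braid $b_\mu$ carries the primed group once around $\mu$ without rotating
it.

\begin{lemma}\label{le:clusters}
Let $c_1,\dots,c_d$ be distinct real numbers.

$(a)$ The curves $t=w^2+c_i$, read over a large positive $t$, have the word
$\w S^{\Delta'}$. The word $\w S$ is $uu'$-invariant for every $u\in B_d$.

$(b)$ The curves $w=-(t-c_i)^2$ together with the line $\mu=\{w=0\}$, read over
a large negative $t$, have the word $\w J^\mu$. It is $u'$-invariant for every
$u\in B_d$. A large half-circle gives the braid $b_\mu\Delta'$.
\end{lemma}

\begin{proof}
$(a)$ First take the $c_i$ imaginary, and join the base point $t_0$ to them by
segments. The vanishing arcs are the segments between $\pm\sqrt{t_0-c_i}$. Their
ends form two nearly vertical columns. Turn the left column by $\pi/2$ and the
right one by $-\pi/2$. The arcs become those of $\w S$, in order. The two groups
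become translates of each other, so motions of the $c_i$ induce the braids
$uu'$. Turning the $c_i$ back to the real axis instead turns both columns by
$\pi/2$, and this accounts for $\Delta'$.

$(b)$ For large $|t|$ the strands are $-t^2+2c_it+O(1)$, which gives the last two
assertions. For $d=2$ the braids $u_j$ are $X_2^2,X_1,X_2^2$. The second
formula in (\ref{eq:real}) gives
$Z_{13}^4\cdot(X_1^2)^{Z_{13}^2}\cdot X_2^4$, which is $\w J^\mu$. In general,
take $c_1$ much larger than the other $c_i$, regard the other parabolas as a
cable, and use induction.
\end{proof}

Write $\theta(\gamma_i)=(p(i)\,q(i))$ with $p(i)<q(i)$. The $4n$ sheets of $h$
will be labelled $j_a,j_b,j_c,j_d$ for $1\le j\le n$.

\begin{prop}\label{pr:C}
Up to $m$-equivalence, the factorization of $C$ is
\begin{equation}\label{eq:C}
\w S^{b}\cdot\w S^{\Delta'^{-2}}\cdot F_k\cdot\w J^\alpha\cdot\w J^\beta\cdot
(Z_{\alpha\beta}^2)^{b_\beta}\cdot(Z_{\alpha\gamma}^2)^{b_\alpha}\cdot
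(Z_{\beta\gamma}^2)^{b_\beta}\cdot\w J^\gamma .
\end{equation}
The points $i$ and $i'$ have colour $(p(i)_a\,q(i)_a)$. The points
$\alpha,\beta,\gamma$ have colours $\prod_j(j_aj_b)(j_cj_d)$,
$\prod_j(j_aj_c)(j_bj_d)$ and $\prod_j(j_aj_d)(j_bj_c)$.
\end{prop}

\begin{proof}
We begin with the circle and the three lines. Take the base point just to the
right of $t=-1$. The five strands are the lower arc, the upper arc, and
$\alpha,\beta,\gamma$, numbered $1$ to $5$, so that $b_\mu=Z_{2\mu}^2$. The
first formula in (\ref{eq:real}) gives the following table.
$$\begin{array}{l|l|l|l}
\text{point}&\w w_j&u_{j-1}\cdots u_1&\text{factor}\\ \hline
\text{tacnode on }\alpha&X_2^4&1&Z_{23}^4\\
\alpha\cap\beta&X_3^2&b_\alpha&(Z_{34}^2)^{b_\alpha}\\
\text{tacnode on }\beta&X_2^4&X_3b_\alpha&Z_{24}^4\\
\alpha\cap\gamma&X_4^2&X_2^2X_3b_\alpha=X_3b_\alpha b_\beta&(Z_{35}^2)^{b_\alpha}\\
\beta\cap\gamma&X_3^2&X_4X_3b_\alpha b_\beta&(Z_{45}^2)^{b_\beta}\\
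\text{tacnode on }\gamma&X_2^4&X_3X_4X_3b_\alpha b_\beta&Z_{25}^4\\
\text{tangency at }t=1&X_1&X_3X_4X_3b&X_1^{b}
\end{array}$$
Each line follows from the braid relations, using $b_\alpha=X_2^2$ and
$b_\alpha b_\beta=X_2X_3^2X_2$. The tangency at $t=-1$ comes last and
contributes $X_1$.

We now replace the circle by $Q\psi_\tau(D)$. Choose $p_0\in\ell$ whose image
lies on the lower arc, between the base point and the first tacnode. Drag all
the special fibres of $D$ into a small disc around $p_0$. Over the complementary
disc $D$ consists of $d$ disjoint sections, so a fibrewise isotopy makes it
coincide there with $d$ real lines through $p_0$. Throughout, we can keep $D$
holomorphic near its cusps and tangencies and over $A$. For small $\tau$ these
isotopies therefore preserve the monodromy data of $C$.

The curve $Q\psi_\tau(D)$ is now a cable of the circle. After rescaling, its
limit as $\tau\to0$ is the model of Lemma \ref{le:clusters}$(a)$ at $t=\pm1$,
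and that of Lemma \ref{le:clusters}$(b)$ at each tacnode. At $p_0$ the word is
$F_k^u$ for some $u\in B_d$, and a half-circle gives $\Delta$. Each of the three
tacnodes contributes an additional $\Delta'$ to parallel transport. The
words $\w J^\mu$ are invariant under these braids, so the table becomes
$$F_k^u\cdot\w J^\alpha\cdot(Z_{\alpha\beta}^2)^{b_\alpha}\cdot\w J^\beta\cdot
(Z_{\alpha\gamma}^2)^{b_\alpha}\cdot(Z_{\beta\gamma}^2)^{b_\beta}\cdot
\w J^\gamma\cdot(\w S^{\Delta'})^{\Delta\Delta'^3b}\cdot\w S^{\Delta'}.$$
Since $\w S$ is $\Delta\Delta'$-invariant, the last two words are equivalent to
$\w S^{\Delta'^3b}\cdot\w S^{\Delta'}$. Conjugate globally by $\Delta'^{-3}$, and
then by $(uu')^{-1}$. By Lemma \ref{le:clusters} and the centrality of
$\Delta'^2$ in the primed braid group, this turns them into
$\w S^b\cdot\w S^{\Delta'^{-2}}$, turns $F_k^u$ into $F_k$, and leaves the rest
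unchanged up to $\sim$. Permute these two words to the front. Finally move
$\w J^\beta$, whose product is $b_\beta^2\Delta'^2$, one step to the left. As
$b_\alpha b_\beta$ commutes with $Z_{\alpha\beta}$, the result is (\ref{eq:C}).

It remains to find the colours. Over a disc containing just the conic points,
$Q$ has four sheets $a,b,c,d$. The points $1,\dots,d$ come from one of them, say
$a$, and carry the colouring $\theta$. The tangency factors
$\w S^{\Delta'^{-2}}$ show that the primed colours are these same colours,
conjugated by the product of the primed colours. That product is then conjugate
to $\prod\theta(\gamma_i)=1$. So $i$ and $i'$ have the same colour.

The preimage under $Q$ of the complementary disc in the projective fibre is a
sphere with four holes. The covering $f$ has trivial monodromy around each hole,
so it is trivial over this surface, and its $n$ components provide the labels
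$j$. The monodromies of $Q$ around the three lines are the three double
transpositions of $a,b,c,d$, which gives the remaining colours.
\end{proof}

\subsection{The deltoid}

Let $\Gamma$ be the branch curve of $(x,y)\mapsto(u,v)=(x^2+a_1y,\ y^2+a_2x)$,
where $a_1a_2\ne0$. At infinity it has one branch on which $v$ grows like $u^2$,
and one on which $u$ grows like $v^2$.

\begin{lemma}\label{le:deltoid}
$(a)$ Project $\Gamma$ by $u$. Let $1$ be the strand of the first branch and
$2,3$ those of the second, and put $Y_m=X_2^mX_1^3X_2^{-m}$. The word is
$Y_0\cdot Y_1\cdot Y_2$. It is $X_2$-invariant, with product
$(Z_{12}^2Z_{13}^2)^2X_2$.

$(b)$ Project $\Gamma$ by $u+\kappa v$ with $\kappa$ generic. Let $1,2$ and $3,4$
be the strands of the two branches, and put $e=Z_{23}^2Z_{24}^2$. The word is
$$\w W=Z_{13}^3\cdot Z_{14}^3\cdot(eX_1e^{-1})\cdot Z_{23}^3 .$$
It is invariant under $X_1$ and $X_3$, with product
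$Z_{13}^2Z_{14}^2Z_{23}^2Z_{24}^2X_1X_3$.
\end{lemma}

\begin{proof}
Scale so that $a_1=a_2=2$. Then $\Gamma$ is the quartic
$(u,v)=(x^2+2/x,\ 2x+1/x^2)$. It has three cusps, at $x^3=1$, and hence no other
singularity. It is invariant under $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, where
$\zeta=e^{2\pi i/3}$. We use $-v$ as the fibre coordinate.

$(a)$ The only critical points of $u$ are the cusps. Over real $u>3$ the three
points are real, and the first two merge at $u=3$. This gives $Y_0$.

Now let a large $u$ turn by $-2\pi/3$, and come back by the symmetry, realized as
a rotation of the fibre by $4\pi/3$. The point $v\approx u^2/4$ turns by
$-4\pi/3+4\pi/3=0$. The pair $v\approx\pm2\sqrt u$ turns by $-\pi/3+4\pi/3=\pi$.
Up to the centre this is the braid $X_2$. So the successive cusps give
$Y_0,Y_1,Y_2$, and starting from another cusp gives
$Y_m\cdot Y_{m+1}\cdot Y_{m+2}$. The product is read off at infinity.

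$(b)$ We may take $\kappa$ small and positive. Over a fixed large disc we see the
previous picture, now on the strands $2,3,4$, and one new strand far to the left
($x\approx-\kappa/2$). All four strands remain real as we go to $+\infty$. There
is one further critical point, a tangency near $-1/\kappa$.

With the indices in $Y_m$ shifted by one, the word is therefore
$Z\cdot Y_{-2}\cdot Y_{-1}\cdot Y_0$ for some half-twist $Z$. At infinity the two
pairs turn once around each other, and each makes a half-turn. This gives the
stated product, which equals $eX_1eX_3$. The cusps have product $e^2X_3$, so
$Z=eX_1e^{-1}$.

Move $Y_{-2}$ and $Y_{-1}$ to the left across $Z$. The braid $eX_3^2$ is the full
twist on $2,3,4$, so $e^{-1}Y_{m-2}e=Y_m$. Also $X_1eX_1$ commutes with all braids
on $2,3,4$. Hence $ZY_{m-2}Z^{-1}=Y_m^{X_1}$, which is $Z_{13}^3$ for $m=0$ and
$Z_{14}^3$ for $m=1$. This is $\w W$.

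Invariance under $X_3$ follows from $(a)$, because $X_3$ commutes with $Z$.
Invariance under $X_1$ then follows from invariance under the product, which is
$\Delta_4^2X_1^{-1}X_3^{-1}$.
\end{proof}

\subsection{Regeneration of the three lines}

In the branch curve of $h_\lambda$, each line $\mu$ becomes a \emph{cable} of $2n$
strands, labelled $1_\mu,1'_\mu,\dots,n_\mu,n'_\mu$. They come from distinct folds
of $h$, so their colours are the $2n$ disjoint transpositions which make up the
colour of $\mu$.

Call a braid \emph{internal} if it lies in the product $B_{2n}^3$ of the braid
groups of the three cables. Let $\Delta_\mu^2$ be the full twist of the cable
$\mu$. Let $G\subset B_{2d+3}$ be the subgroup whose permutations fix
$\alpha,\beta,\gamma$. For $x\in G$, let $\cb x\in B_{2d+6n}$ be obtained by
moving the cables by translations. These braids commute with the internal ones.
Together they generate a subgroup $\mathcal G\cong G\times B_{2n}^3$, and we call
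the projection of an element of $\mathcal G$ to $G$ its \emph{shadow}.

For a point $\upsilon$ of the cable $\mu$, let $\acute Z_{i'\upsilon}$ be the
half-twist along the arc from $i'$ which passes above the points to the left of
the cable and then below the points of the cable. Put
$\grave Z_{i'\upsilon}=\Delta_\mu^2\acute Z_{i'\upsilon}\Delta_\mu^{-2}$. For
$p<q$ define
$$\w M_{i'}^\mu(p,q)=\prod_\upsilon\acute Z_{i'\upsilon}^2\cdot Z_{i'p_\mu}^3\cdot
Z_{i'q_\mu}^3\cdot\bigl(Z_{p_\mu q_\mu}^2Z_{i'p_\mu}^3Z_{p_\mu q_\mu}^{-2}\bigr)
\cdot\prod_\upsilon\grave Z_{i'\upsilon}^2 ,$$
where $\upsilon$ runs from right to left over the points of the cable other than
$p_\mu,q_\mu$. For two cables $\mu<\nu$ define
$$\w U^{\mu\nu}=\prod_{i=1}^n\prod_{j=1}^n\w U_{ij}.$$
Here $\w U_{ij}=Z_{i_\mu j_\nu}^2\cdot Z_{i_\mu j'_\nu}^2\cdot
Z_{i'_\mu j_\nu}^2\cdot Z_{i'_\mu j'_\nu}^2$ if $i\ne j$, and $\w U_{ii}$ is the word
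$\w W$ with $1,2,3,4$ replaced by $i_\mu,i'_\mu,i_\nu,i'_\nu$. The \emph{marking} of
$\w M$ is the pair $\{p_\mu,q_\mu\}$. That of $\w U$ is the partition into these $n$
quadruples.

\begin{lemma}\label{le:local}
For small $\lambda$, the branch curve of $h_\lambda$ has the local word $\w M$ near a
tacnode and $\w U$ near a vertex, up to Hurwitz moves and internal conjugation. The
products of these words are
\begin{equation}\label{eq:products}
\cb{Z_{i'\mu}^4}\,Z_{p_\mu q_\mu}\qquad\text{and}\qquad
\cb{Z_{\mu\nu}^2}\prod_jZ_{j_\mu j'_\mu}Z_{j_\nu j'_\nu}.
\end{equation}
Any permutation inside the cables which preserves the marking is induced by an
internal braid under which the word is invariant.
\end{lemma}

\begin{proof}
Write $h_\lambda=h+\lambda(H_1,H_2)+O(\lambda^2)$ in the local coordinates below.

\smallskip\noindent\emph{Tacnodes.} Centre $(t,w)$ at the tacnode, with the line as
$w=0$. Above it lie $2n-2$ ordinary folds of $h$. They give nearly horizontal strands
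at heights of order $\lambda$.

There is one more point above the tacnode, where $f$ is also ramified. There $Q\psi_\tau$
has the form $(t,y)\mapsto(t,-y^2)$, and $D$ is a graph $t=\eta(y)$ with
$\eta'(0)\ne0$. So $h=(x^2+\eta(y),-y^2)$. Subtract the constant
$\lambda(H_1,H_2)(0)$, and give $x,y,\lambda$ the weights $1,2,3$. The leading part of
$h_\lambda$ is
$$\bigl(x^2+\eta'(0)\,y,\ -y^2+\lambda\,\partial_xH_2(0)\,x\bigr).$$
Since $\partial_xH_2(0)\ne0$, we see the deltoid of Lemma \ref{le:deltoid}$(a)$ at the
scale $t\approx\lambda^{2/3}$. This holomorphic piece has no other special points
nearby. Indeed, its braid over a small fixed circle is that of the deltoid, and all
local contributions have positive degree.

Two strands of this piece stay close to the height $\lambda H_2(0)$. The third is a
parabola. By genericity all the heights are distinct, so the parabola crosses each of
the other $2n-2$ strands twice, at the scale $t\approx\lambda^{1/2}$. The heights are
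parameters, and we may move them together. The picture is then a cable of the parabola
$w=-t^2$, the secant $w=-1$ and the tangent $w=0$. For these three curves the braids
$u_j$ are $X_1,X_2^2,X_1$, and (\ref{eq:real}) gives
$$X_1^2\cdot Z_{13}^4\cdot X_2^2X_1^2X_2^{-2}.$$
Substitute the word for parallel lines in the outer factors, and
$Y_0\cdot Y_1\cdot Y_2$ in the middle one. This is $\w M$ with its marked pair at the
right end of the cable. Carrying the pair to the positions $p_\mu,q_\mu$ through the
upper half-plane gives $\w M(p,q)$.

The product follows from Lemma \ref{le:deltoid}$(a)$. The invariance comes from
permuting the heights of the secants, and from the $X_2$-invariance in that lemma.

\smallskip\noindent\emph{Vertices.} Take affine coordinates $(u,v)$ with the two lines
as axes and $t=u+v$. There are $n$ points above the vertex, and $h=(x^2,y^2)$ at each.
Subtract the constant term, give $x,y,\lambda$ weight $1$, and complete the squares. The
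leading part of $h_\lambda$ is $(x^2+\lambda a_1y,\ y^2+\lambda a_2x)$ with
$a_1a_2\ne0$. As before there are no other special points nearby.

So we have $n$ deltoids of size $\lambda^2$, translated by generic vectors of size
$\lambda$. They form a cable of a grid of $n+n$ lines, with a deltoid at each diagonal
crossing and four nodes at every other crossing. The word for the grid and Lemma
\ref{le:deltoid}$(b)$ give $\w U$ and its product. The invariance comes from permuting
the $n$ translation vectors, and from the invariance of each $\w U_{ij}$ under the
half-twists of its two pairs.
\end{proof}

\subsection{The uniqueness rule}

An \emph{internal node} is a factor $Z^{\pm2}$ with $Z$ an internal half-twist. Since the
colours in a cable are disjoint, cancelling pairs of internal nodes may always be created.

\begin{lemma}[cf.\ \cite{AK2,AKS}]\label{le:nodes}
Two words in internal nodes with the same product are related by Hurwitz moves and by
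creations and cancellations of pairs.
\end{lemma}

\begin{proof}
Factors in different cables commute, so consider one cable. Each word is the monodromy of
the graphs of $2n$ smooth functions from a disc to $\C$, which meet transversely in double
points. As the products agree, we can give the two systems the same boundary values. Join
them linearly, and perturb the homotopy generically relative to the boundary. Two
simultaneous coincidences have codimension $4$, so they do not occur over a three-dimensional
domain. Thus the double points just move, appear and disappear in pairs.
\end{proof}

A \emph{block} is a conjugate by $\mathcal G$ of one of the following words:
\begin{itemize}
\item a word $\w M$ or $\w U$;
\item a single factor $\cb x$, where $x$ is a power of a half-twist between conic points.
\end{itemize}
A \emph{block factorization} is a coloured word with product $\Delta^2_{2d+6n}$, made of
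blocks and internal nodes. Its shadow is the sequence of the shadows of the products of its
blocks.

We call it \emph{adapted} if its markings agree with the colours, read along the arc of each
block. For $\w M$ this means that the marked points are the two points of the cable whose
colours do not commute with that of the conic point. For $\w U$ it means that each quadruple
consists of the points whose colours act on one set of four sheets. The factorization of an
actual covering is adapted, by the conditions on the colours of cusps and nodes.

\begin{prop}\label{pr:unique}
Two adapted block factorizations with the same colouring and the same shadow are
$m$-equivalent.
\end{prop}

\begin{proof}
Let $\w B$ and $\w B'$ be corresponding blocks. Single factors are determined by their
shadows. In the other cases the shadow determines an arc, and both blocks are supported in the
disc formed by a neighbourhood of this arc and the cables at its ends. Two identifications of
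this disc with the standard one differ by an internal braid and by a power of the boundary
twist, which is central. So $\w B'=\w B^u$ with $u$ internal.

Both blocks are adapted, so $u$ preserves the marking. By Lemma \ref{le:local} we may take $u$
pure, after Hurwitz moves. Write $u$ as a word $\w u$ in internal nodes. Creating pairs and
making Hurwitz moves, we pass from $\w B^u$ to
$$\w u^{-1}\cdot\w u\cdot\w B^u\sim\w u^{-1}\cdot\w B\cdot\w u .$$
We may therefore assume that the two factorizations have the same blocks.

An internal node can be moved to the right across a block without changing the block. It
remains an internal node, because the product of the block lies in $\mathcal G$. Collect all the
internal nodes at the right end. The two resulting words in internal nodes have the same
product, and Lemma \ref{le:nodes} applies.
\end{proof}

\subsection{The formula}

We can now define the terms of (\ref{eq:main}). For each cable $\mu$, choose words
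$\w P_1^\mu,\dots,\w P_d^\mu,\w P_\infty^\mu$ in its internal nodes such that, as braids,
\begin{equation}\label{eq:P}
\prod_{i=1}^d\bigl(Z_{p(i)_\mu q(i)_\mu}\w P_i^\mu\bigr)\,\w P_\infty^\mu
=\Delta_\mu^2\prod_{j=1}^nZ_{j_\mu j'_\mu}^{-2}.
\end{equation}
This is possible because $\prod\theta(\gamma_i)=1$. Put
\begin{gather*}
\w T=\w S^{\cb b}\cdot\w S^{\Delta'^{-2}},\\
\w I^\mu=\prod_{i=1}^d\Bigl(\w M_{i'}^\mu\bigl(p(i),q(i)\bigr)\cdot
\prod_{j>i}\cb{Z_{i'j';(\mu)}^2}\cdot\w P_i^\mu\Bigr)\cdot\w P_\infty^\mu,\\
\w V^{\alpha\beta}=(\w U^{\alpha\beta})^{\cb{b_\beta}},\qquad
\w V^{\alpha\gamma}=(\w U^{\alpha\gamma})^{\cb{b_\alpha}},\qquad
\w V^{\beta\gamma}=(\w U^{\beta\gamma})^{\cb{b_\beta}} .
\end{gather*}

\begin{theo}\label{th:full}
For large $k$, the monodromy data of $f_{2k}$ are given by $(\ref{eq:main})$ with these words.
The points $i$ and $i'$ have colour $(p(i)_a\,q(i)_a)$. The points
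$j_\alpha,j'_\alpha,j_\beta,j'_\beta,j_\gamma,j'_\gamma$ have colours
$$(j_aj_b),\quad(j_cj_d),\quad(j_aj_c),\quad(j_bj_d),\quad(j_aj_d),\quad(j_bj_c).$$
The same holds if any of the words $\w M$, $\w V$ is conjugated by powers of the $\Delta_\mu^2$.
\end{theo}

\begin{proof}
By Proposition \ref{pr:analysis}, we have to compute the data of $h_\lambda$ for small $\lambda$.
Away from the lines its branch curve is a small perturbation of $C$, with the same special points.
Along the lines, away from the tacnodes and vertices, it has only internal nodes. By Lemma
\ref{le:local} and the rule for cables, it has a block factorization whose shadow is a
factorization of $C$.

Every $m$-equivalence of the shadow lifts to the block factorization. A Hurwitz move lifts to a
move of one block across another, a conjugation by $x$ to a conjugation by $\cb x$, and a
cancelling pair to its cable. By Proposition \ref{pr:C}, we may thus assume that the shadow is
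(\ref{eq:C}). An internal conjugation then puts the colours of each cable in the stated order. This
block factorization is adapted, since it describes a covering.

The right-hand side of (\ref{eq:main}) is also made of blocks and internal nodes. By
(\ref{eq:products}) its shadow is (\ref{eq:C}). By (\ref{eq:products}) and (\ref{eq:P}), the
internal component of its product in the cable $\mu$ is $\Delta_\mu^2$: the word $\w I^\mu$
contributes the braid (\ref{eq:P}), and two of the words $\w V$ contribute
$\prod_jZ_{j_\mu j'_\mu}$ each. Its product is therefore
$$\cb{\Delta_{2d+3}^2}\,\Delta_\alpha^2\Delta_\beta^2\Delta_\gamma^2=\Delta_{2d+6n}^2 .$$

It is also adapted. The colour of $i'$ fails to commute exactly with those of $p(i)_\mu$ and
$q(i)_\mu$, as the words $\w M$ require. The $j$-th quadruple of $\w U^{\mu\nu}$ acts on the sheets
$j_a,j_b,j_c,j_d$. The braids $\cb{b_\mu}$ do not change the colours in the cables, because the
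primed group has trivial total colour. Conjugation by $\Delta_\mu^2$ affects neither products nor
markings. Proposition \ref{pr:unique} completes the proof.
\end{proof}

\noindent{\bf Remark.} Theorem 3 of \cite{AK2} is the following case. One assumes $d\le n(n-1)$, and
normalizes $\theta$ so that the $\theta(\gamma_i)$ are the first $d$ terms of
$\prod_{p<q}(p\,q)(p\,q)$, in lexicographic order. Omit the subscript $\mu$. Take $\w P_i$ empty for
odd $i$, and
$$\w P_i=Z_{pq'}^2\cdot Z_{p'q}^2\cdot Z_{p'q'}^2\quad\text{for even }i,\text{ where }
(p,q)=(p(i),q(i)).$$
Let $\w P_\infty$ be the product of the words $Z_{pq}^2\cdot Z_{pq'}^2\cdot Z_{p'q}^2\cdot Z_{p'q'}^2$
over the unused pairs $p<q$. The left side of (\ref{eq:P}) is then
$\Delta_n^2=\prod_{p<q}Z_{pq}^2$ with every strand doubled, so (\ref{eq:P}) holds.

In the notation of \cite{AK2}, the two halves of $\w T$ are $\prod\check Z_{ii'}$ and
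$\prod\hat Z_{ii'}$, and the half-twists between different cables in the words $\w V$ are the
$\tilde Z_{\tau\upsilon}$. The last sentence of Theorem \ref{th:full} accounts for the way in which
these arcs are drawn around the cables. For instance, the arc drawn in \cite[\S 3.6]{AK2} for the
pair $\alpha\beta$ includes a conjugation by $\Delta_\alpha^{-2}$.

\section{The doubling formula for Lefschetz pencils}

The map $\pi\circ f_k$ is the Lefschetz pencil of degree $k$. It has $n$ base points and genus
$g=1-n+d/2$. By \cite[\S 5]{AK1}, its monodromy $\Psi_k$, a word in the mapping class group $M_{g,n}$
of a surface with $n$ boundary components, is obtained by lifting the braid factorization to the
fibre. Nodes and cusps lift to the identity. A tangency lifts to the Dehn twist along the closed curve
lying over its arc.

For the colouring of Theorem \ref{th:full}, the fibre has $4n$ base points and genus
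$\bar g=2g+n-1$. The part of it over a disc containing $1,\dots,d$ consists of $3n$ discs and a copy
of the old fibre with $n$ holes. This defines $\iota:M_{g,n}\to M_{\bar g,4n}$. Let $\check\tau_i$ and
$\hat\tau_i$ be the lifts of the factors in the two halves of $\w T$. Let $\tau_{j,\mu\nu}$ be the lift
of the $j$-th tangency factor of $\w V^{\mu\nu}$. These are the Dehn twists drawn in
\cite[\S 4.2]{AK2} for a particular $\theta$. The words $\w I^\mu$ contain no tangencies, so lifting
(\ref{eq:main}) gives the second formula of that paper.

\begin{theo}
For large $k$, up to Hurwitz moves and conjugation,
$$\Psi_{2k}=\prod_{i=1}^d\check\tau_i\cdot\prod_{i=1}^d\hat\tau_i\cdot\iota(\Psi_k)\cdot
\prod_{j=1}^n\tau_{j,\alpha\beta}\cdot\prod_{j=1}^n\tau_{j,\alpha\gamma}\cdot
\prod_{j=1}^n\tau_{j,\beta\gamma}.$$
\end{theo}

\end{document}
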